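\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{E}}
\newcommand{\w}{\rightharpoonup}
\newcommand{\Wm}{W_{\min}}
\newcommand{\cb}{c_{\mathrm{BBH}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Absence of interior vortices under tangential anchoring]{Absence of interior vortices for 2D Ginzburg--Landau minimizers with tangential anchoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Ginzburg--Landau energy on a simply connected planar domain, with strong or weak anchoring parallel to a boundary field of degree $\D\geq1$. We prove that for small correlation length minimizers have no interior zeros, whatever the domain, the field and the anchoring strength. Under strong anchoring they have exactly $2\D$ zeros, all on the boundary. We locate the boundary defects and expand the minimal energy up to $o(1)$. Each interior vortex raises the energy by at least $\pi\ln2$, and this constant is sharp.
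\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the competition between interior and boundary defects in a planar model for nematic drops and thin ferromagnetic films. An order parameter which must be parallel along the boundary to a field of non-zero degree can form vortices in the bulk. It can also form half-vortices on the boundary, the planar analogues of the boojums of \cite{VL83}. Alama, Bronsard and van Brussel \cite{ABvB23} showed that under strong anchoring one interior vortex and two boundary vortices have the same cost to leading order, and left open which of the two a minimizer selects. We prove that it always selects the boundary.

We first set up the variational problem. Let $\Omega\subset\R^2\cong\C$ be a bounded, simply connected domain with $C^{3,\alpha}$ boundary $\Gamma$, and let $g\in C^{3,\alpha}(\Gamma;\mathbb S^1)$ have degree
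\[
\D:=\deg(g;\Gamma)\geq1 .
\]
The main example is the unit tangent $g=\tau$. On $\Gamma$ we write $g^\perp=ig$ and $u_\perp=\langle u,g^\perp\rangle$. For $\e>0$, $\delta\geq0$ and $u\in H^1(\Omega;\C)$, set
\[
E_{\e,\delta}(u):=\int_\Omega e_\e(u)\,dx+\frac1{2\delta}\int_\Gamma u_\perp^2\,ds,\qquad
e_\e(u):=\frac12|\nabla u|^2+\frac1{4\e^2}(1-|u|^2)^2 .
\]
When $\delta=0$ the boundary term stands for the constraint $u_\perp=0$. This is the \emph{strong tangential problem}, and $\delta>0$ gives the \emph{weak tangential problem}. We put
\[
m(\e,\delta):=\min E_{\e,\delta},\qquad \ell:=\max\{\e,\delta\}.
\]

A \emph{configuration} is a set $\Sigma$ of distinct points $p_1,\dots,p_I\in\Omega$ and $q_1,\dots,q_J\in\Gamma$ with $2I+J=2\D$. It determines, up to sign, a canonical harmonic map $u_\Sigma:\overline\Omega\setminus\Sigma\to\mathbb S^1$. This map equals $\pm g$ on $\Gamma$, has degree one at each $p_i$, and makes a half turn at each $q_j$; see \eqref{eq:canon}. Its renormalized energy is
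\begin{equation}\label{eq:Wdef}
W(\Sigma):=\lim_{\rho\to0}\Big(\frac12\int_{\{\operatorname{dist}(x,\Sigma)>\rho\}}|\nabla u_\Sigma|^2\,dx-\pi\D\ln\frac1\rho\Big),
\end{equation}
which is computed explicitly in Lemma \ref{lem:W}. We denote by $\Wm$ the minimum of $W$ among configurations contained in $\Gamma$, and by $\cb$ the core constant of Bethuel, Brezis and H\'elein, recalled in \eqref{eq:bbh}.

The main theorems of \cite{ABvB23} treat $\delta=0$ and $\delta=\e^s$ with $0<s\leq1$. They state that minimizers converge weakly, along a subsequence, to a harmonic map away from a configuration $\Sigma$, and that $\Sigma\subset\Gamma$ if $s<1$. For $\delta=0$ and for $\delta=\e$ the number of interior vortices is not determined. Our first result settles the strong case.

\begin{thm}\label{thm:strong}
Let $\delta=0$.
\begin{enumerate}[(a)]
\item For all sufficiently small $\e$, every minimizer of $E_{\e,0}$ has exactly $2\D$ zeros in $\overline\Omega$, and all of them lie on $\Gamma$.
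\item If $\e_n\to0$ and $u_n$ are minimizers, there are a subsequence and a configuration $\Sigma\subset\Gamma$, with $|\Sigma|=2\D$ and $W(\Sigma)=\Wm$, such that $u_n\to\pm u_\Sigma$ strongly in $H^1_{loc}(\overline\Omega\setminus\Sigma)$.
\item As $\e\to0$, we have $m(\e,0)=\pi\D|\ln\e|+\D\,\cb+\Wm+o(1)$.
\end{enumerate}
\end{thm}

In particular, the alternative $\Sigma=\{p\}\subset\Omega$ in \cite[Theorem 1.1]{ABvB23} never occurs. For the unit disc with $g=\tau$, the two renormalized energies were compared in \cite[Section 6]{ABvB23}, where an antipodal pair of boundary defects was conjectured to be optimal. Theorem \ref{thm:strong} proves this, and shows that the preference for the boundary depends neither on the geometry nor on $g$.

For weak anchoring we assume no relation between $\e$ and $\delta$.

\begin{thm}\label{thm:weak}\
\begin{enumerate}[(a)]
\item There is $\e_0=\e_0(\Omega,g)>0$ such that, for all $\e<\e_0$ and all $\delta>0$, minimizers of $E_{\e,\delta}$ have no zeros in $\overline\Omega$.
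\item The conclusion of Theorem \ref{thm:strong}(b) holds for minimizers of $E_{\e_n,\delta_n}$ whenever $\e_n\to0$ and $\delta_n\to0$.
\item There is a function $\mathcal C(\e,\delta)=\frac\pi2|\ln\ell|+O(1)$, independent of $\Omega$ and $g$, such that
\[
m(\e,\delta)=2\D\,\mathcal C(\e,\delta)+\Wm+o(1)\qquad\text{as }\ell\to0 .
\]
Moreover there are constants $c(\lambda)\leq\frac12\cb$ such that, up to $o(1)$,
\[
\mathcal C(\e,\delta)=
\begin{cases}
\frac\pi2|\ln\e|+\frac12\cb&\text{if }\delta/\e\to0,\\[2pt]
\frac\pi2|\ln\e|+c(\lambda)&\text{if }\delta=\lambda\e\text{ with }\lambda>0\text{ fixed},\\[2pt]
\frac\pi2\big(|\ln\delta|+1-\ln2\big)&\text{if }\delta/\e\to\infty .
\end{cases}
\]
\end{enumerate}
\end{thm}

This covers $\delta=\e^s$ for every $s>0$, including the critical exponent $s=1$. Both theorems rest on an energy gap, which holds for maps that need not solve any equation.

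\begin{thm}\label{thm:gap}
Let $\e_n\to0$ and $0\leq\delta_n\to0$. Suppose that $|u_n|\leq1$ and that $E_{\e_n,\delta_n}(u_n)-m(\e_n,\delta_n)$ is bounded. Then there are a configuration $\Sigma$ and $\varphi\in H^1_0(\Omega;\R)$ such that, along a subsequence, $u_n\w\pm u_\Sigma e^{i\varphi}$ weakly in $H^1_{loc}(\overline\Omega\setminus\Sigma)$ and
\[
\liminf_{n\to\infty}\big(E_{\e_n,\delta_n}(u_n)-m(\e_n,\delta_n)\big)\geq W(\Sigma)-\Wm+\frac12\int_\Omega|\nabla\varphi|^2\geq|\Sigma\cap\Omega|\,\pi\ln2 .
\]
The constant $\pi\ln 2$ cannot be replaced by a larger one.
\end{thm}

The gap comes from the following construction. We replace an interior vortex by the two endpoints of a hyperbolic geodesic through it. On average over the direction of the geodesic, the terms of $W$ that depend on $\Omega$ and $g$ do not change, because they are harmonic. The interaction with the other defects does not increase, and the remaining term drops by exactly $\pi\ln2$. Simple connectivity is used here, and we make no claim for domains with holes.

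Several earlier works deal with $g=\tau$. Moser \cite{Mos03} studied minimizers for $\delta=\e^s$, and Kurzke \cite{Kur06} found the second-order expansion for $\mathbb S^1$-valued maps. Ignat and Kurzke \cite{IK21,IK22} proved second-order $\Gamma$-convergence and computed the renormalized energy of boundary vortices in the regime $|\ln\delta|\ll|\ln\e|$, where interior vortices are already excluded at leading order. The last constant in Theorem \ref{thm:weak}(c) is the one found in these works; we show that it persists whenever $\e\ll\delta$. For strong anchoring, Ignat and Otto \cite{IO11} proved that the energy concentrates at one interior point or two boundary points, and Alama, Bronsard and Colinet \cite{ABC23} obtained the leading-order $\Gamma$-limit. Both papers use reflection across $\Gamma$, as we do, and neither decides between the two kinds of defect. The isotropy of the energy matters: with an added divergence penalization an interior vortex is selected \cite{BCSvB25}.

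We also borrow several techniques. Potential terms are bounded by varying the parameters, as in \cite{Str94,dPF97}, and vortex cores are compared by modifying the map on an annulus, as in \cite{CJ99,AP14}. The core of an interior vortex enters through the symmetry theorems of Mironescu \cite{Mir96} and Pacard and Rivi\`ere \cite{PR00}.

Section \ref{sec:prelim} introduces boundary coordinates and collects estimates that are uniform in $\delta$. Section \ref{sec:W} computes $W$ and proves the splitting inequality. Section \ref{sec:compact} gives compactness for sequences of nearly minimal energy. In Section \ref{sec:exp} we match upper and lower bounds, and in Section \ref{sec:zeros} we study the zeros of minimizers. Section \ref{sec:disc} treats the disc and shows that the gap is sharp.

\section{Boundary Coordinates and Preliminary Estimates}\label{sec:prelim}

We write $\DD$ for the unit disc, $B_\rho^+$ for the upper half of $B_\rho(0)$, and $\theta$ for the polar angle. For $v=v_1+iv_2$ let $j(v)=v_1\nabla v_2-v_2\nabla v_1$, and let $\nabla^\perp=(-\partial_2,\partial_1)$. The energy $E_{\e,\delta}(u;O)$ on a subset $O$ includes the boundary term on $\partial O\cap\Gamma$. The sum of the two penalty terms is
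\[
\Pi_{\e,\delta}(u):=E_{\e,\delta}(u)-\frac12\int_\Omega|\nabla u|^2 .
\]
Note that $E_{\e,\delta}$ is non-increasing in each parameter. Minimizers exist by the direct method and satisfy $|u|\leq1$ by truncation.

Fix a conformal map $f:\DD\to\Omega$. By the Kellogg--Warschawski theorem it extends to a $C^{3,\alpha}$ diffeomorphism of the closures. Write $g(f(\zeta))=\zeta^\D e^{i\beta(\zeta)}$ on $\partial\DD$, extend $\beta$ harmonically, and choose $U$ so that $U+i\beta$ is holomorphic and $U(0)=0$. For $z=t+iy$ with $t\in\R/2\pi\mathbb Z$ and $y\geq0$, set
\[
T(z)=f(e^{iz}),\quad A=|T'|,\quad \gamma(z)=\D t+\beta(e^{iz}),\quad \Lambda(z)=-\D y+U(e^{iz}).
\]
Then $\nabla\gamma=\nabla^\perp\Lambda$ is bounded, and $A$ lies between two positive constants for $y\leq1$. The \emph{representative} of a map $u$ is
\[
v:=e^{-i\gamma}\,u\circ T .
\]
On $y=0$ we have $v_2=u_\perp\circ T$, and
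\begin{equation}\label{eq:chart}
\begin{split}
E_{\e,\delta}(u;T(O))={}&\int_O\Big(\frac12|\nabla v|^2+\frac{A^2}{4\e^2}(1-|v|^2)^2\Big)+\frac1{2\delta}\int_{\partial O\cap\R}Av_2^2\\
&+\int_O\Big(j(v)\cdot\nabla^\perp\Lambda+\frac12|v|^2|\nabla\gamma|^2\Big).
\end{split}
\end{equation}
We compare this with the flat energy
\[
\F_{\e,\delta}(v;O):=\int_Oe_\e(v)+\frac1{2\delta}\int_{\partial O\cap\R}v_2^2 .
\]
The \emph{local chart} at $q=T(t_0)\in\Gamma$ is $T_q(z)=T(t_0+z/A(t_0))$. In it we keep the names $v,\gamma,\Lambda$ for the rescaled functions, and \eqref{eq:chart} holds with $A=|T_q'|=1+O(|z|)$. We set $\omega_\rho(q)=T_q(B_\rho^+)$ for $q\in\Gamma$, and $\omega_\rho(p)=B_\rho(p)$ for $p\in\Omega$. Given a finite set $\Sigma$, we let $\Omega_\rho=\Omega\setminus\bigcup_{x\in\Sigma}\overline{\omega_\rho(x)}$.

To pass from weak to strong anchoring we use
\[
S_\delta v:=v_1+i\min\{y/\delta,1\}\,v_2 .
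\]
Let $|v|\leq1$ and $0<\delta\leq\e$. For $y<\delta$ we have $e_\e(S_\delta v)\leq2e_\e(v)+2v_2^2/\delta^2$. Also $\int_0^\delta v_2^2\,dy\leq2\delta v_2(t,0)^2+2\delta^2\int_0^\delta|\partial_yv_2|^2dy$. Hence on any rectangle $O=(t_1,t_2)\times(0,\delta)$,
\begin{equation}\label{eq:S}
\int_Oe_\e(S_\delta v)\leq C\,\F_{\e,\delta}(v;O).
\end{equation}
We denote by $S_\delta u$ the map with representative $S_\delta v$. It satisfies $(S_\delta u)_\perp=0$ and agrees with $u$ outside the collar $N_\delta:=T(\{0<y<\delta\})$.

\begin{lem}\label{lem:collar}
There are constants $C$ and $L\geq1$ with the following property. Let $0<\delta\leq\e\leq1$, $|u|\leq1$ and $Y:=E_{\e,\delta}(u;N_\delta)$. Then
\begin{equation}\label{eq:collar}
\int_{N_\delta}e_\e(S_\delta u)\leq C(Y+\delta),\qquad Y\leq2\Big(E_{\e,\delta}(u)-m\big((1+L\delta)\e,L\delta\big)\Big).
\end{equation}
Consequently,
\begin{equation}\label{eq:fill}
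m(\e,0)-m(\e,\delta)\leq 2C\Big(m(\e,\delta)-m\big((1+L\delta)\e,L\delta\big)\Big)+C\delta .
\end{equation}
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:chart} and \eqref{eq:S}. For the second, define $\hat u(f(\zeta))=u(f(e^{-\delta}\zeta))$. This is $u$ composed with a conformal map of $\Omega$ onto $\Omega\setminus\overline{N_\delta}$ whose derivative has modulus at least $(1+C\delta)^{-1}$. So for $L$ large,
\[
\int_\Omega e_{(1+L\delta)\e}(\hat u)\leq E_{\e,\delta}(u)-Y .
\]
Since $\hat u(T(t))=u(T(t+i\delta))$, integration in $y$ gives
\[
\int_\Gamma\hat u_\perp^2\leq C\int_\Gamma u_\perp^2+C\delta\int_{N_\delta}|\nabla u|^2\leq C\delta Y .
\]
Thus $E_{(1+L\delta)\e,L\delta}(\hat u)\leq E_{\e,\delta}(u)-Y/2$ if $L$ is large. To obtain \eqref{eq:fill}, take $u$ to be a minimizer and test $m(\e,0)$ with $S_\delta u$.
\end{proof}

We use the interior vortex theory of \cite{Jer99,San98,JS02} in the following form; see \cite[Theorem 4.1]{AP14}.

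\begin{thm}\label{thm:JS}
Let $O\subset\R^2$ be a bounded Lipschitz domain, $\ell_n\to0$, $|w_n|\leq1$ and $\int_Oe_{\ell_n}(w_n)\leq M|\ln\ell_n|$. Along a subsequence there are finitely many points $x_k\in O$ and non-zero integers $d_k$, with $\pi\sum|d_k|\leq M$, such that
\begin{equation}\label{eq:jac}
-\int_Oj(w_n)\cdot\nabla^\perp\chi=2\int_O\chi\det\nabla w_n\longrightarrow2\pi\sum_kd_k\chi(x_k)
\end{equation}
for every Lipschitz $\chi$ with compact support in $O$. Moreover there is $C$ such that, for all small $\sigma$,
\begin{equation}\label{eq:ball}
\liminf_{n\to\infty}\Big(\int_{B_\sigma(x_k)}e_{\ell_n}(w_n)-\pi|d_k|\ln\frac\sigma{\ell_n}\Big)\geq-C .
\end{equation}
\end{thm}

If $v$ is real on $y=0$, its \emph{reflection} is the extension given by $v(\bar z)=\overline{v(z)}$. The density $e_\e(v)$ is then even in $y$, and so is $j(v)\cdot\nabla^\perp\chi$ when $\chi$ is even. This lets us control the cross term in \eqref{eq:chart}.

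\begin{lem}\label{lem:cross}
In a local chart, fix a small $\rho$. Suppose that $\ell_n\to0$, $|v_n|\leq1$ and $\F_{\ell_n,\ell_n}(v_n;B_{3\rho}^+)\leq M|\ln\ell_n|$. Then, with $C=C(\Omega,g)$,
\[
\Big|\int_{B_\rho^+}j(v_n)\cdot\nabla^\perp\Lambda\Big|\leq C\rho\Big(M+\|\nabla v_n\|_{L^2(B_{2\rho}^+\setminus B_\rho^+)}\Big)+o(1)\qquad\text{as }n\to\infty .
\]
\end{lem}

\begin{proof}
Let $\chi=\xi\,(\Lambda-\Lambda(0))$, where $\xi\in C_c^\infty(B_{2\rho})$ is a standard cut-off equal to $1$ on $B_\rho$. Then $|\chi|\leq C\rho$ and $|\nabla\chi|\leq C$. The integral in question differs from $\int_{B_{2\rho}^+}j(v_n)\cdot\nabla^\perp\chi$ by at most $C\rho\|\nabla v_n\|_{L^2(B_{2\rho}^+\setminus B_\rho^+)}$. By \eqref{eq:S} and Cauchy--Schwarz, replacing $v_n$ by $S_{\ell_n}v_n$ changes the latter integral by $O((\ell_n|\ln\ell_n|)^{1/2})$. The reflection of $S_{\ell_n}v_n$ has energy at most $CM|\ln\ell_n|$ in $B_{2\rho}$. Extend $\chi$ evenly and apply \eqref{eq:jac} to an arbitrary subsequence. Every limit value of the integral is then bounded by $CM\sup|\chi|$.
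\end{proof}

Finally, minimizers solve $-\Delta u=\e^{-2}(1-|u|^2)u$ with the boundary conditions
\begin{equation}\label{eq:BC}
\langle\partial_nu,g\rangle=0,\qquad\delta\langle\partial_nu,g^\perp\rangle+u_\perp=0\qquad\text{on }\Gamma .
\end{equation}
For fixed $\e$ and $\delta$ they belong to $W^{2,4}(\Omega)$ by standard elliptic theory. We need bounds that do not depend on $\delta$.

\begin{lem}\label{lem:ell}
There is $C$, independent of $\delta\in[0,\infty)$, such that for $p\in\{2,4\}$ every $u\in W^{2,p}(\Omega;\C)$ satisfying \eqref{eq:BC} obeys
\begin{equation}\label{eq:CZ}
\|u\|_{W^{2,p}}\leq C\big(\|\Delta u\|_{L^p}+\|u\|_{L^p}\big).
\end{equation}
For small $\e$ and all $\delta\geq0$, minimizers satisfy $\e\|\nabla u\|_{L^\infty}+\e^{3/2}[\nabla u]_{C^{0,1/2}(\overline\Omega)}\leq C$.
\end{lem}

\begin{proof}
In this proof only, $(t,y)$ denote arclength and distance to $\Gamma$, and $g$ is extended to be constant along normals. The components $\langle u,g\rangle$ and $\langle u,g^\perp\rangle$ then satisfy $\phi_y=0$ and $\delta\phi_y=\phi$, respectively, on $y=0$. We localize with cut-offs having zero normal derivative, freeze coefficients, and absorb first-order terms by interpolation. This reduces \eqref{eq:CZ} to the estimate $\|D^2\phi\|_p\leq C\|\Delta\phi\|_p$ for $\phi\in W^{2,p}(\R^2_+)$ with one of these boundary conditions.

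The Neumann and Dirichlet cases follow by even and odd extension. For $\delta>0$ we use the classical extension
\[
\phi(t,-y):=\phi(t,y)-2\mathcal K\phi(t,y),\qquad\mathcal K\phi(t,y):=\frac1\delta\int_0^ye^{-(y-y')/\delta}\phi(t,y')\,dy' .
\]
The operator $\mathcal K$ has norm at most $1$ on $L^p$. The boundary condition gives $\partial_y\mathcal K\phi=\phi_y$ on $y=0$, and $\Delta\mathcal K\phi=\mathcal K\Delta\phi$. So the extension lies in $W^{2,p}(\R^2)$ and its Laplacian has norm at most $4\|\Delta\phi\|_p$. The Calder\'on--Zygmund inequality now yields \eqref{eq:CZ}.

Let $u$ be a minimizer and $\xi$ a cut-off at scale $\e$ with $\partial_n\xi=0$, so that $\xi u$ satisfies \eqref{eq:BC}. Testing the equation with $\xi^2u$ gives $\int\xi^2|\nabla u|^2\leq C$, since the boundary term has a favourable sign. With successively smaller cut-offs, \eqref{eq:CZ} and the Gagliardo--Nirenberg inequality give
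\[
\|\xi u\|_{W^{2,2}}\leq C\e^{-1},\qquad\|\nabla(\xi u)\|_{L^4}\leq C\e^{-1/2},\qquad\|\xi u\|_{W^{2,4}}\leq C\e^{-3/2}.
\]
Morrey's inequality concludes the proof.
\end{proof}

\section{The Renormalized Energy and Vortex Splitting}\label{sec:W}

Given a configuration $\Sigma$, let $a_i=f^{-1}(p_i)$, $b_j=f^{-1}(q_j)$ and
\[
P(\zeta):=\prod_{i=1}^I(\zeta-a_i)(1-\bar a_i\zeta)\prod_{j=1}^J(\zeta-b_j).
\]
On $\partial\DD$ we have $P^2=\zeta^{2\D}|P|^2\prod_j(-b_j)$. Choose $c$ with $c^2\prod_j(-b_j)=1$ and define
\begin{equation}\label{eq:canon}
u_\Sigma\circ f:=c\,e^{i\beta}\frac P{|P|}.
\end{equation}
Then $u_\Sigma^2=g^2$ on $\Gamma\setminus\Sigma$. In polar coordinates at $p_i$ we have $u_\Sigma=e^{i(\theta+\psi)}$ with $\psi$ smooth. The representative of $u_\Sigma$ has the same phase as $cP(e^{iz})e^{-i\D z}$, which is holomorphic and real on $\R$. In the local chart at $q_j$ it therefore has the form
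\begin{equation}\label{eq:local}
\pm e^{i(\theta+\psi)},\qquad\psi\text{ smooth},\quad\psi=0\text{ on }\R .
\end{equation}

\begin{lem}\label{lem:W}
Let $V:=\frac12\ln|f'|-U$, which is harmonic in $\DD$. Then
\[
W(\Sigma)=\frac12\int_\DD|\nabla U|^2+\pi\sum_{i=1}^I\Big(2V(a_i)-\ln|P'(a_i)|\Big)+\pi\sum_{j=1}^J\Big(V(b_j)-\frac12\ln|P'(b_j)|\Big).
\]
The limit in \eqref{eq:Wdef} is unchanged if the integral is taken over $\Omega_\rho$.
\end{lem}

\begin{proof}
Since $|\nabla u_\Sigma|\leq C/\operatorname{dist}(\cdot,\Sigma)$, moving the boundaries of the excised sets by $O(\rho^2)$ changes the integral by $O(\rho)$. This proves the last claim. It also allows us to work on the set $\DD_\rho$ obtained from $\DD$ by removing a disc of radius $\rho/|f'(\zeta)|$ about each $\zeta\in f^{-1}(\Sigma)$.

Let $\Psi=\ln|P|$, so that $|\nabla(u_\Sigma\circ f)|=|\nabla(U+\Psi)|$. On $\partial\DD\setminus\{b_j\}$ the function $\arg P-\D\arg\zeta$ is locally constant, so $\partial_n\Psi=\D$ there. Both $U$ and $\Psi$ have mean zero on $\partial\DD$. Put $k(a_i)=2$ and $k(b_j)=1$. Green's formula gives
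\[
\int_{\DD_\rho}\nabla\Big(U+\frac\Psi2\Big)\cdot\nabla\Psi=-\pi\sum_{\zeta\in f^{-1}(\Sigma)}k(\zeta)\Big(U(\zeta)+\frac12\ln\frac{\rho\,|P'(\zeta)|}{|f'(\zeta)|}\Big)+o(1).
\]
Adding $\frac12\int|\nabla U|^2$ and using $\sum k(\zeta)=2\D$ gives the formula.
\end{proof}

For $\Sigma\subset\Gamma$ the formula reads
\begin{equation}\label{eq:Wb}
W(\Sigma)=\frac12\int_\DD|\nabla U|^2+\pi\sum_jV(b_j)-\pi\sum_{j<l}\ln|b_j-b_l| .
\end{equation}
This tends to $+\infty$ when two points collide, so $\Wm$ is attained. We can now prove the central inequality.

\begin{prop}\label{prop:split}
Every configuration satisfies $W(\Sigma)\geq\Wm+|\Sigma\cap\Omega|\,\pi\ln2$.
\end{prop}

\begin{proof}
Let $f(a)\in\Sigma\cap\Omega$ and write $P=(\zeta-a)(1-\bar a\zeta)Q$. Set
\[
M_a(\zeta)=\frac{\zeta+a}{1+\bar a\zeta},\qquad b_\pm=M_a(\pm e^{i\vartheta}).
\]
For all but finitely many $\vartheta\in[0,2\pi)$, replacing $f(a)$ by the two points $f(b_\pm)$ gives a configuration $\Sigma_\vartheta$, with polynomial $(\zeta-b_+)(\zeta-b_-)Q$. Summing over the points $\zeta\neq a$ of $f^{-1}(\Sigma)$, we have
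\[
\sum_\zeta\frac{k(\zeta)}2\ln|(\zeta-a)(1-\bar a\zeta)|=\ln|Q(a)|,\qquad\sum_\zeta\frac{k(\zeta)}2\ln|\zeta-b_\pm|=\frac12\ln|Q(b_\pm)| .
\]
Lemma \ref{lem:W} therefore gives, with the same number $W'$ in both lines,
\begin{align*}
W(\Sigma)&=W'+2\pi\big(V-\ln|Q|\big)(a)-\pi\ln(1-|a|^2),\\
W(\Sigma_\vartheta)&=W'+\pi\sum_\pm\big(V-\ln|Q|\big)(b_\pm)-\pi\ln|b_+-b_-| .
\end{align*}
We average over $\vartheta$. The function $V\circ M_a$ is harmonic, so $V(b_\pm)$ has mean $V(a)$. By Jensen's formula for $Q\circ M_a$, the mean of $\ln|Q(b_\pm)|$ is at least $\ln|Q(a)|$. Finally,
\[
|b_+-b_-|=\frac{2(1-|a|^2)}{|1-\bar a^2e^{2i\vartheta}|},
\]
so $\ln|b_+-b_-|$ has mean $\ln2+\ln(1-|a|^2)$. Hence
\[
\frac1{2\pi}\int_0^{2\pi}W(\Sigma_\vartheta)\,d\vartheta\leq W(\Sigma)-\pi\ln2 .
\]
Some $\Sigma_\vartheta$ thus satisfies $W(\Sigma_\vartheta)\leq W(\Sigma)-\pi\ln2$. The result follows by induction on $|\Sigma\cap\Omega|$.
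\end{proof}

\section{Lower Bounds and Compactness}\label{sec:compact}

We treat strong anchoring first and then reduce the general case to it.

\begin{prop}[Strong Tangential Case]\label{prop:cs}
Let $\ell_n\to0$, $|u_n|\leq1$ and $E_{\ell_n,0}(u_n)\leq\pi\D|\ln\ell_n|+K$. Then there are a configuration $\Sigma$ and $\varphi\in H_0^1(\Omega;\R)$ such that, along a subsequence, $E_{\ell_n,0}(u_n)-\pi\D|\ln\ell_n|$ is bounded below and
\begin{gather}
\limsup_{n\to\infty}\frac12\int_{\Omega_\sigma}|\nabla u_n|^2\leq\pi\D\ln\frac1\sigma+C\qquad\text{for all small }\sigma,\label{eq:out}\\
u_n\w u_0:=\pm u_\Sigma e^{i\varphi}\qquad\text{weakly in }H^1_{loc}(\overline\Omega\setminus\Sigma),\label{eq:wk}\\
\lim_{\rho\to0}\Big(\frac12\int_{\Omega_\rho}|\nabla u_0|^2-\pi\D\ln\frac1\rho\Big)=W(\Sigma)+\frac12\int_\Omega|\nabla\varphi|^2 .\label{eq:ren}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: the total degree.} Theorem \ref{thm:JS} in $\Omega$ gives points $p_i\in\Omega$ with multiplicities $d_i$. We also apply it to the reflected representatives $v_n$ on the cylinder $|y|<1$, by covering the cylinder with a rectangle. Here we use the parameter $\ell_n/\min_{y\leq1}A$. Let $t_j$ be the resulting points on $y=0$, let $D_j$ be their multiplicities, and set $q_j=T(t_j)$ and $\Sigma=\{p_i\}\cup\{q_j\}$.

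Take an even cut-off $\chi(y)$, equal to $1$ near $0$, whose support contains no points of either family other than the $t_j$. Apply \eqref{eq:jac} to $u_n$ with the test function $1-\chi$, and to $v_n$ with $\chi$. This gives
\[
\int_{y>0}j(u_n\circ T)\cdot\nabla^\perp\chi\to2\pi\sum d_i,\qquad-\int_{y>0}j(v_n)\cdot\nabla^\perp\chi\to\pi\sum D_j .
\]
The two left-hand sides add up to $\int_{y>0}|v_n|^2\nabla\gamma\cdot\nabla^\perp\chi$, which tends to $-\int_{y>0}\gamma_t\,\chi'=2\pi\D$. Hence
\begin{equation}\label{eq:deg}
\sum d_i+\frac12\sum D_j=\D .
\end{equation}

\emph{Step 2: the energy away from $\Sigma$.} Let $X_n=\int_{\Omega_\sigma}e_{\ell_n}(u_n)$. By \eqref{eq:chart}, \eqref{eq:ball} and Lemma \ref{lem:cross}, for small $\sigma$ and $n\geq n(\sigma)$,
\[
E_{\ell_n,0}(u_n;\omega_\sigma(q_j))\geq\frac\pi2|D_j|\ln\frac\sigma{\ell_n}-C-C\sigma X_n^{1/2},
\]
with $C$ independent of $\sigma$ and $n$. Adding \eqref{eq:ball} at the points $p_i$ and using \eqref{eq:deg}, we get
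\[
E_{\ell_n,0}(u_n)\geq\pi\D\ln\frac\sigma{\ell_n}+X_n-C\sigma X_n^{1/2}-C .
\]
With $\sigma$ fixed this gives the asserted lower bound. With the assumed upper bound it gives $X_n\leq C\ln(1/\sigma)$. Then $\sigma X_n^{1/2}\leq C$, and \eqref{eq:out} follows. A subsequence therefore converges weakly to some $u_0\in H^1_{loc}(\overline\Omega\setminus\Sigma;\mathbb S^1)$, which satisfies $(u_0)_\perp=0$ and the bound in \eqref{eq:out}.

\emph{Step 3: the multiplicities.} Taking radial cut-offs in \eqref{eq:jac} shows that $u_0$ has degree $d_i$ around $p_i$, and that its reflected representative has degree $D_j$ around $t_j$. By Cauchy--Schwarz on circles, and since $\nabla\gamma$ is bounded,
\[
\frac12\int_{\Omega_\sigma}|\nabla u_0|^2\geq\pi\Big(\sum d_i^2+\frac12\sum D_j^2-o(1)\Big)\ln\frac1\sigma\qquad\text{as }\sigma\to0 .
\]
With \eqref{eq:out} and \eqref{eq:deg} this gives $\sum(d_i^2-d_i)+\frac12\sum(D_j^2-D_j)\leq0$. So all multiplicities equal $1$, and $\Sigma$ is a configuration.

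\emph{Step 4: the limit.} The $\mathbb S^1$-valued map $w=(u_0\overline{u_\Sigma})\circ f$ is real on $\partial\DD$. Extend it to the Riemann sphere by $w(1/\bar\zeta)=\overline{w(\zeta)}$. The extension is $H^1_{loc}$ off a finite set and has degree zero around each point of that set. It therefore has a single-valued phase $\varphi\in H^1_{loc}$. The function $\varphi(\zeta)+\varphi(1/\bar\zeta)$ takes values in $2\pi\mathbb Z$, so it is constant. After subtracting a multiple of $\pi$ and returning to $\Omega$, we have $u_0=\pm u_\Sigma e^{i\varphi}$ with $\varphi=0$ on $\Gamma\setminus\Sigma$. Now
\begin{equation}\label{eq:exp0}
\int_{\Omega_\sigma}|\nabla u_0|^2=\int_{\Omega_\sigma}\big(|\nabla u_\Sigma|^2+|\nabla\varphi|^2\big)+2\mathcal R(\sigma),\qquad\mathcal R(\sigma):=\int_{\Omega_\sigma}j(u_\Sigma)\cdot\nabla\varphi .
\end{equation}
By the triangle inequality $\int_{\Omega_\rho}|\nabla\varphi|^2\leq C|\ln\rho|$. So for each small $\rho$ there is $\sigma\in(\rho,2\rho)$ such that $\varphi$ oscillates by at most $C|\ln\rho|^{1/2}$ on each curve $\Omega\cap\partial\omega_\sigma(x)$, $x\in\Sigma$, and vanishes at the endpoints of those curves which are arcs. The field $j(u_\Sigma)$ is divergence free, has bounded normal component on these curves, and has zero flux through the full circles. Integration by parts gives $|\mathcal R(\sigma)|\leq C\rho|\ln\rho|^{1/2}$.

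It follows from \eqref{eq:out}, \eqref{eq:exp0} and Lemma \ref{lem:W} that $\nabla\varphi\in L^2(\Omega)$. Thus $\varphi\in H^1_0(\Omega)$. Finally $|\mathcal R(\rho)-\mathcal R(\sigma)|\leq C\|\nabla\varphi\|_{L^2(\Omega\setminus\Omega_{2\rho})}\to0$, which proves \eqref{eq:ren}.
\end{proof}

A hole-filling iteration transfers the lower bound to every anchoring strength.

\begin{lem}\label{lem:lower}
There is $C$ such that $m(\e,\delta)\geq\pi\D\ln(1/\ell)-C$ for all $\e>0$ and $\delta\geq0$.
\end{lem}

\begin{proof}
For $\delta=0$ this follows from Proposition \ref{prop:cs} by contradiction. In general $m(\e,\delta)\geq m(\ell,\ell)$, so it suffices to bound $\mu(\ell):=\pi\D\ln(1/\ell)-m(\ell,\ell)$ from above. Clearly $\mu\leq0$ on $[1,\infty)$. For $\ell\leq1$ we have $m((1+L\ell)\ell,L\ell)\geq m(2L\ell,2L\ell)$. The case $\delta=0$ and \eqref{eq:fill} then give positive constants $C_1,C_2$ with
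\[
\mu(\ell)\leq C_1\big(\mu(2L\ell)-\mu(\ell)\big)+C_2 .
\]
Thus $\mu(2L\ell)\leq C_2$ implies $\mu(\ell)\leq C_2$. By induction $\mu\leq C_2$ everywhere.
\end{proof}

From now on, given $\e_n\to0$ and $0\leq\delta_n\to0$, we write $\ell_n=\max\{\e_n,\delta_n\}$, and we denote by $E_n,\F_n,\Pi_n$ the energies with parameters $(\e_n,\delta_n)$.

\begin{prop}[General Case]\label{prop:cw}
Let $|u_n|\leq1$ and $E_n(u_n)\leq\pi\D|\ln\ell_n|+K$. Then $\Pi_n(u_n)$ is bounded. Along a subsequence, \eqref{eq:out}--\eqref{eq:ren} hold for some configuration $\Sigma$ and some $\varphi\in H_0^1(\Omega;\R)$.
\end{prop}

\begin{proof}
We have $\frac12\Pi_n(u_n)\leq E_n(u_n)-E_{2\e_n,2\delta_n}(u_n)$, which is bounded by Lemma \ref{lem:lower}. Next, $E_{\ell_n,\ell_n}(u_n)\leq E_n(u_n)$. Apply \eqref{eq:collar} with both parameters equal to $\ell_n$, together with Lemma \ref{lem:lower}. This shows that $e_{\ell_n}(u_n)$ and $e_{\ell_n}(S_{\ell_n}u_n)$ have bounded integrals over $N_{\ell_n}$. So Proposition \ref{prop:cs} applies to $S_{\ell_n}u_n$. Its conclusions pass to $u_n$, because the two maps agree outside $N_{\ell_n}$ and $|N_{\ell_n}|\to0$.
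\end{proof}

\section{Core Energies and Convergence}\label{sec:exp}

Define the core energies
\begin{align*}
\Theta(\e,\delta)&:=\min\big\{\F_{\e,\delta}(v;B_1^+):v=e^{i\theta}\text{ on }\partial B_1\cap\{y>0\}\big\},\\
\Theta^\circ(\e)&:=\min\Big\{\int_{B_1}e_\e(v):v=e^{i\theta}\text{ on }\partial B_1\Big\}.
\end{align*}
By \cite{BBH94}, there is a constant $\cb$ such that
\begin{equation}\label{eq:bbh}
\Theta^\circ(\e)=\pi|\ln\e|+\cb+o(1)\qquad\text{as }\e\to0 .
\end{equation}
For small $\e$ the minimizer of $\Theta^\circ(\e)$ has the form $R(|z|)e^{i\theta}$ with $R$ real \cite[Theorem 10.2]{PR00}. (This is now known for all $\e$ \cite{CLWY26}.) Its restriction to $B_1^+$ is admissible for $\Theta(\e,0)$. Conversely, the reflection of a competitor for $\Theta(\e,0)$ is admissible for $\Theta^\circ(\e)$. Hence, for small $\e$,
\begin{equation}\label{eq:half}
\Theta^\circ(\e)=2\Theta(\e,0)\geq2\Theta(\e,\delta).
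\end{equation}
We also have, for $\kappa\geq1$ and $\ell\leq1$,
\begin{equation}\label{eq:Theta}
\Theta(\e/\kappa,\delta/\kappa)\leq\Theta(\e,\delta)+\frac\pi2\ln\kappa,\qquad\Theta(\e,\delta)\leq\frac\pi2|\ln\ell|+C .
\end{equation}
The first inequality follows by extending a competitor to $B_\kappa^+$ by $e^{i\theta}$. For the second, test with $\min\{|z|/\e,1\}e^{i\theta}$ if $\delta\leq\e$, and with $\exp(i\theta\min\{|z|/\delta,1\})$ otherwise.

Set
\[
\Theta_n(\rho):=\Theta(\e_n/\rho,\delta_n/\rho)+\frac\pi2\ln\frac1\rho .
\]
Below, $o(1)$ tends to zero as $n\to\infty$ with $\rho$ fixed, while $o_\rho(1)$ is independent of $n$ and tends to zero with $\rho$.

\begin{prop}\label{prop:upper}
We have $m(\e_n,\delta_n)\leq2\D\,\Theta_n(\rho)+\Wm+o_\rho(1)+o(1)$. In particular, $m(\e_n,\delta_n)\leq\pi\D|\ln\ell_n|+C$.
\end{prop}

\begin{proof}
Choose $\Sigma\subset\Gamma$ with $W(\Sigma)=\Wm$, and use the map $u_\Sigma$ on $\Omega_{2\rho}$. In the local chart at $q\in\Sigma$, cut off the function $\psi$ of \eqref{eq:local} in $B_{2\rho}^+\setminus B_\rho^+$, so that the representative equals $\pm e^{i\theta}$ on $|z|=\rho$. It remains real on $\R$. Its phase changes by a function with bounded gradient, so the energy changes by $O(\rho)$. The energy on $\Omega_\rho$ is thus $\pi\D\ln(1/\rho)+\Wm+o_\rho(1)$.

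Let $\kappa=\sup_{B_\rho^+}A\in[1,1+C\rho]$. In $B_\rho^+$ use $\pm v_n$, where $v_n$ minimizes $\F_{\e_n/\kappa,\delta_n/\kappa}(\,\cdot\,;B_\rho^+)$ with data $e^{i\theta}$ on the semicircle. By \eqref{eq:Theta}, Lemma \ref{lem:cross} applies with $M=\pi$ to $v_n$ extended by $e^{i\theta}$. By \eqref{eq:chart} and \eqref{eq:Theta}, the energy in $\omega_\rho(q)$ is at most
\[
\Theta\Big(\frac{\e_n}{\kappa\rho},\frac{\delta_n}{\kappa\rho}\Big)+C\rho+o(1)\leq\Theta\Big(\frac{\e_n}\rho,\frac{\delta_n}\rho\Big)+C'\rho+o(1).
\]
Summing over $q$ gives the first claim. The second follows from \eqref{eq:Theta} with $\rho$ fixed.
\end{proof}

For the matching lower bound we convert the map near each defect into a competitor for a core problem.

\begin{lem}\label{lem:surgery}
Let $u_n$ be a convergent subsequence as in Proposition \ref{prop:cw}, and let $q\in\Sigma\cap\Gamma$. Let $v_n$ be the representatives in the local chart at $q$, with the sign chosen so that their limit equals $1$ on the positive real axis. For each small $\rho$, every subsequence has a further subsequence along which there are maps $\hat v_n$, equal to $v_n$ in $B_{\rho/4}^+$ and to $e^{i\theta}$ on $|z|=\rho$, such that
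\[
\F_n(\hat v_n;B_\rho^+)\leq E_n(u_n;\omega_\rho(q))+o_\rho(1)+o(1).
\]
The term $o_\rho(1)$ does not depend on the subsequence. The same holds at $p\in\Sigma\cap\Omega$ with full discs and $v_n=u_n$, the boundary value being a constant rotation of $e^{i\theta}$.
\end{lem}

\begin{proof}
We have $A=1+O(\rho)$ in $B_\rho^+$, and $\Pi_n(u_n)$ is bounded. So \eqref{eq:chart}, Lemma \ref{lem:cross} and \eqref{eq:out} give
\begin{equation}\label{eq:flat}
\F_n(v_n;B_\rho^+)\leq E_n(u_n;\omega_\rho(q))+C\rho|\ln\rho|^{1/2}+o(1).
\end{equation}
By \eqref{eq:local} and \eqref{eq:wk}, the limit of $v_n$ is $v_0=e^{i(\theta+\psi)}$, where now $\psi\in H^1$ and $\psi=0$ on $\R$.

The energies $\F_n(v_n;B_{\rho/2}^+\setminus B_{\rho/4}^+)$ are bounded. By Fatou's lemma there are $r\in(\rho/4,\rho/2)$ and a subsequence such that $v_n\to v_0$ in $L^2$ on the semicircle $|z|=r$, with $v_0(\pm r)=\pm1$ and
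\[
\int_{|z|=r}e_{\e_n}(v_n)\,ds\leq C_\rho,\qquad v_{n,2}(r)^2+v_{n,2}(-r)^2\leq C_\rho\delta_n .
\]
On this semicircle we may write $v_n=(1+R_n(\theta))e^{i\psi_n(\theta)}v_0$. The functions $R_n$ and $\psi_n$ are bounded in $H^1(0,\pi)$, and for some positive $\eta_n\to0$,
\[
|R_n|+|\psi_n|\leq\eta_n,\qquad\int_0^\pi R_n^2\,d\theta\leq C_\rho\e_n^2,\qquad\psi_n(0)^2+\psi_n(\pi)^2\leq C_\rho\delta_n .
\]
Let $\chi_n=(1-(|z|-r)/\eta_n)_+$, and let $\xi\in C_c^\infty(B_\rho)$ equal $1$ on $B_{\rho/2}$, with $|\nabla\xi|\leq C/\rho$. Put $\hat v_n=v_n$ in $B_r^+$, and
\[
\hat v_n=(1+\chi_nR_n)\exp\big(i(\theta+\xi\psi+\chi_n\psi_n)\big)\qquad\text{in }O:=B_\rho^+\setminus B_r^+ .
\]
Both penalty terms of $\hat v_n$ on $O$ are at most $C_\rho\eta_n$. The functions $\chi_nR_n$ and $\chi_n\psi_n$ tend to zero uniformly and in $H^1(O)$. Therefore
\[
\F_n(\hat v_n;O)\to\frac12\int_O|\nabla(\theta+\xi\psi)|^2,\qquad\liminf_{n\to\infty}\F_n(v_n;O)\geq\frac12\int_O|\nabla(\theta+\psi)|^2 .
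\]
The two integrals differ by $o_\rho(1)$. Indeed $\|\nabla\theta\|_{L^2(O)}\leq C$, and $\|\nabla(\xi\psi)\|_{L^2(B_\rho^+)}\leq C\|\nabla\psi\|_{L^2(B_\rho^+)}$ by Poincar\'e's inequality. Together with \eqref{eq:flat} this proves the claim.

At an interior point \eqref{eq:flat} is not needed. We replace $\xi\psi$ by $\bar\psi+\xi(\psi-\bar\psi)$, where $\bar\psi$ is the mean of $\psi$ on $B_\rho$, and argue in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Proposition \ref{prop:upper} we may apply Proposition \ref{prop:cw}. Lemma \ref{lem:surgery} and \eqref{eq:half} give
\begin{equation}\label{eq:cores}
\begin{split}
E_n(u_n;\omega_\rho(q_j))&\geq\Theta(\e_n/\rho,\delta_n/\rho)-o_\rho(1)-o(1),\\
E_n(u_n;\omega_\rho(p_i))&\geq2\Theta(\e_n/\rho,\delta_n/\rho)-o_\rho(1)-o(1).
\end{split}
\end{equation}
Let
\[
Z_n(\rho):=\int_{\Omega_\rho}\Big(\frac12|\nabla(u_n-u_0)|^2+\frac1{4\e_n^2}(1-|u_n|^2)^2\Big).
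\]
Weak convergence gives $E_n(u_n;\Omega_\rho)\geq\frac12\int_{\Omega_\rho}|\nabla u_0|^2+Z_n(\rho)-o(1)$. Adding these bounds, and using \eqref{eq:ren} and $2I+J=2\D$, we obtain
\begin{equation}\label{eq:LB}
E_n(u_n)\geq2\D\,\Theta_n(\rho)+W(\Sigma)+\frac12\int_\Omega|\nabla\varphi|^2+Z_n(\rho)-o_\rho(1)-o(1).
\end{equation}
Subtract the bound of Proposition \ref{prop:upper}, let $n\to\infty$, and then let $\rho\to0$. This gives the first inequality of the theorem. The second is Proposition \ref{prop:split}. Sharpness is shown in Section \ref{sec:disc}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:strong}(b) and \ref{thm:weak}(b)]
For minimizers, Theorem \ref{thm:gap} forces $\Sigma\subset\Gamma$, $W(\Sigma)=\Wm$ and $\varphi=0$. Then \eqref{eq:LB} and Proposition \ref{prop:upper} give $\limsup_nZ_n(\rho)\leq o_\rho(1)$. Since $Z_n$ is non-increasing in $\rho$,
\begin{equation}\label{eq:Z}
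Z_n(\rho)\to0\qquad\text{for every small }\rho .
\end{equation}
This includes the strong convergence.
\end{proof}

The same comparison shows that for minimizers none of the lower bounds above can lose more than $o_\rho(1)+o(1)$. Along the subsequence we therefore have
\begin{gather}
\big|m(\e_n,\delta_n)-2\D\,\Theta_n(\rho)-\Wm\big|\leq o_\rho(1)+o(1),\label{eq:match}\\
E_n(u_n;\omega_\rho(q))\leq\Theta(\e_n/\rho,\delta_n/\rho)+o_\rho(1)+o(1)\qquad\text{for }q\in\Sigma .\label{eq:tight}
\end{gather}

\begin{proof}[Proof of Theorems \ref{thm:strong}(c) and \ref{thm:weak}(c)]
Let $m_\DD$ be the minimal energy for $\Omega=\DD$ and $g=\tau$. In that case $U=V=0$, so $\Wm=-\pi\ln2$ by \eqref{eq:Wb}. Define
\[
\mathcal C(\e,\delta):=\tfrac12\big(m_\DD(\e,\delta)+\pi\ln2\big).
\]
Every sequence of parameters with $\ell_n\to0$ has a subsequence along which \eqref{eq:match} holds for both $(\Omega,g)$ and $(\DD,\tau)$. Eliminating $\Theta_n(\rho)$ gives $m=2\D\,\mathcal C+\Wm+o(1)$. Lemma \ref{lem:lower} and Proposition \ref{prop:upper} give $\mathcal C=\frac\pi2|\ln\ell|+O(1)$. It remains to identify the constants.

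\emph{The case $\delta=\lambda\e$ with $\lambda\geq0$.} By \eqref{eq:Theta}, the quantity $\Theta(\e,\lambda\e)-\frac\pi2|\ln\e|$ decreases to a limit $c(\lambda)\in[-\infty,\infty)$ as $\e\downarrow0$. Hence $\Theta_n(\rho)-\frac\pi2|\ln\e_n|\to c(\lambda)$ for every $\rho$. By \eqref{eq:match} and Lemma \ref{lem:lower}, $c(\lambda)$ is finite and $\mathcal C(\e,\lambda\e)=\frac\pi2|\ln\e|+c(\lambda)+o(1)$. The function $c$ is non-increasing, and $c(0)=\frac12\cb$ by \eqref{eq:bbh} and \eqref{eq:half}. This proves Theorem \ref{thm:strong}(c).

\emph{The case $\delta/\e\to0$.} Take $\delta=\lambda\e$ with $0<\lambda\leq1$ in \eqref{eq:fill}. Since $m((1+L\delta)\e,L\delta)\geq(1+L\delta)^{-2}m(\e,L\delta)$, letting $\e\to0$ gives
\[
0\leq c(0)-c(\lambda)\leq C\big(c(\lambda)-c(L\lambda)\big).
\]
As $\lambda\downarrow0$ the right-hand side tends to zero, so $c(\lambda)\to c(0)$. The claim follows because $m$ is monotone in $\delta$.

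\emph{The case $\delta_n/\e_n\to\infty$.} Let $m(0,\delta)\geq m(\e,\delta)$ be the minimal energy among $\mathbb S^1$-valued maps. We claim that
\begin{equation}\label{eq:S1}
m(\e_n,\delta_n)=m(0,\delta_n)+o(1).
\end{equation}
Choose integers $k_n\to\infty$ with $2^{k_n}\e_n\leq\delta_n$. The difference $m(\e_n,\delta_n)-m(2^{k_n}\e_n,\delta_n)$ is bounded. So there is $\e_n'\in[\e_n,\delta_n]$ with $m(\e_n',\delta_n)-m(2\e_n',\delta_n)\to0$. Let $u_n$ minimize $E_{\e_n',\delta_n}$. Testing $m(2\e_n',\delta_n)$ with $u_n$ shows that $\|1-|u_n|^2\|_{L^2}=o(\e_n')$. By Lemma \ref{lem:ell}, $|u_n|\to1$ uniformly and $\|u_n\|_{W^{2,2}}=o(1/\e_n')$. The Gagliardo--Nirenberg inequality $\|\nabla u\|_{L^4}^2\leq C\|u\|_{L^\infty}\|u\|_{W^{2,2}}$ then gives
\[
\int_\Omega(1-|u_n|^2)|\nabla u_n|^2\to0 .
\]
Now $|\nabla(u_n/|u_n|)|\leq|\nabla u_n|/|u_n|$, and the boundary penalty of $u_n$ is bounded. So $u_n/|u_n|$ has energy at most $m(\e_n',\delta_n)+o(1)\leq m(\e_n,\delta_n)+o(1)$, which proves \eqref{eq:S1}.

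By \eqref{eq:S1} we may compute $m_\DD$ with $\e_n$ replaced by $e^{-1/\delta_n}$. In our normalization, \cite[Theorems 1.2, 1.4 and 1.5]{IK21} give
\[
m_\DD(\e,\delta)=\pi\big(|\ln\delta|+1-2\ln2\big)+o(1)\qquad\text{when }\delta\to0\text{ and }|\ln\delta|\ll|\ln\e| .
\]
This is the stated value of $\mathcal C$.
\end{proof}

\section{The Zeros of Minimizers}\label{sec:zeros}

The results so far would still allow an interior zero which approaches $\Gamma$ as $\e\to0$. We exclude this by a blow-up argument. It uses two known facts about solutions of
\begin{equation}\label{eq:entire}
-\Delta w=(1-|w|^2)w,\qquad|w|\leq1,\qquad\int(1-|w|^2)^2<\infty
\end{equation}
on all of $\R^2$. First, $|w|\to1$ at infinity and $\int(1-|w|^2)^2=2\pi d^2$, where $d$ is the degree at infinity \cite{BMR94}. Second, if $|d|=1$ then $w$ is the radial vortex, up to a translation, a constant phase and conjugation \cite{Mir96}. In particular it has exactly one zero, and this zero is non-degenerate.

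\begin{proof}[Proof of Theorems \ref{thm:strong}(a) and \ref{thm:weak}(a)]
Let $\e_n\to0$ and $\delta_n\in[0,\infty)$, and let $u_n$ be minimizers with $u_n(x_n)=0$ for some $x_n\in\overline\Omega$. In Steps 1--3 we show that $\delta_n=0$ and $x_n\in\Gamma$ along a subsequence. This excludes all zeros when $\delta>0$ and all interior zeros when $\delta=0$. We pass to subsequences freely.

\emph{Step 1: blow-up.} By Lemma \ref{lem:ell},
\begin{equation}\label{eq:zero}
\frac1{\e_n^2}\int_{\Omega\cap B_{\e_n}(x_n)}(1-|u_n|^2)^2\geq c>0 .
\end{equation}
Suppose that $\delta_n$ is bounded away from zero. Testing with a constant map shows that the energies are bounded, so $u_n\w u_0\in H^1(\Omega;\mathbb S^1)$ and the traces converge in $L^2(\Gamma)$. The inequality $E_{\e_n,\delta_n}(u_n)\leq E_{\e_n,\delta_n}(u_0)$ then forces the bulk potential to tend to zero, contradicting \eqref{eq:zero}. Hence $\delta_n\to0$, and \eqref{eq:Z} and \eqref{eq:zero} show that $x_n\to q\in\Sigma\subset\Gamma$.

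Let $v_n$ be as in Lemma \ref{lem:surgery}, and write $x_n=T_q(t_n+iy_n)$. If $y_n/\e_n\to\infty$, set $z_n=t_n+iy_n$ and $O=\R^2$. If $y_n/\e_n$ has a finite limit, set $z_n=t_n$ and $O=\R^2_+$. By Lemma \ref{lem:ell},
\[
w_n(z):=v_n(z_n+\e_nz)\to w\qquad\text{in }C^1_{loc}(\overline O).
\]
Since $\Pi_n(u_n)$ is bounded, $w$ satisfies \eqref{eq:entire} in $O$. It vanishes at the limit $z_*\in\overline O$ of the rescaled zeros. In the half-plane case, \eqref{eq:BC} becomes
\begin{equation}\label{eq:BCn}
\partial_yw_{n,1}=O(\e_n),\qquad A\,w_{n,2}=\frac{\delta_n}{\e_n}\big(\partial_yw_{n,2}+O(\e_n)\big)\qquad\text{on }y=0 .
\end{equation}
We have $w_2\not\equiv0$. Otherwise $w$, extended evenly if $O=\R_+^2$, would be a real entire solution of \eqref{eq:entire}. Its degree would be zero, so that $|w|\equiv1$, which is false at $z_*$.

\emph{Step 2: $w_2$ has a strict sign.} For any map $v$ let $v^\flat=v_1+i|v_2|$. This operation preserves $\F_n$ and the data $e^{i\theta}$ on the upper semicircle. Let $\Phi\in C_c^\infty(O;\C)$, and let $\hat v_n$ be given by Lemma \ref{lem:surgery}. For large $n$ the map $\Phi((\,\cdot-z_n)/\e_n)$ is supported in $B_{\rho/4}^+$. Adding it to $\hat v_n^\flat$ gives a competitor for the core problem on $B_\rho^+$, so
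\[
\Theta(\e_n/\rho,\delta_n/\rho)\leq\F_n(\hat v_n;B_\rho^+)+\int_{\operatorname{supp}\Phi}\big(e_1(w_n^\flat+\Phi)-e_1(w_n^\flat)\big).
\]
By Lemma \ref{lem:surgery} and \eqref{eq:tight}, the integral is at least $-o_\rho(1)-o(1)$. Letting $n\to\infty$ and then $\rho\to0$ gives
\[
\int_{\operatorname{supp}\Phi}\big(e_1(w^\flat+\Phi)-e_1(w^\flat)\big)\geq0 .
\]
Hence $w^\flat$ is also a weak solution, and $-\Delta|w_2|=(1-|w|^2)|w_2|\geq0$ in $O$. By the strong maximum principle, $|w_2|>0$ in $O$.

\emph{Step 3: the position of the zero.} Since $w(z_*)=0$, Step 2 shows that $O=\R^2_+$ and $y_n/\e_n\to0$, so that $z_*=0$. Assume that $w_2>0$ in $O$; the other case is symmetric. Hopf's lemma gives $\partial_yw_2(0)>0$. For large $n$, therefore, $\partial_yw_{n,2}\geq c>0$ on the segment from $0$ to $iy_n/\e_n$. By \eqref{eq:BCn} we have $w_{n,2}(0)\geq0$, with strict inequality if $\delta_n>0$. But $w_{n,2}(iy_n/\e_n)=0$. This forces $y_n=0$ and $\delta_n=0$.

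\emph{Step 4: counting the zeros when $\delta=0$.} Let $u_n$ be any minimizers converging as in Theorem \ref{thm:strong}(b). On $\Gamma$ the function $u_n\bar g$ is real and continuous, and its limit changes sign at each point of $\Sigma$. So $u_n$ has at least $2\D$ zeros for large $n$.

Now blow up at any sequence of zeros, all of which lie on $\Gamma$. By \eqref{eq:BCn} the reflection of $w$ is an entire solution of \eqref{eq:entire}. Its degree is non-zero because $w(0)=0$. By Step 2 the phase of $w$ changes by at most $\pi$ along a large upper semicircle, so $|d|=1$. Thus $w$ is the radial vortex. It vanishes only at $0$, with $\partial_tw_1(0)\neq0$, and
\[
\frac14\int_{\R_+^2}(1-|w|^2)^2=\frac\pi4 .
\]
By the $C^1$ convergence, the distance between distinct zeros of $u_n$, divided by $\e_n$, tends to infinity. So if $u_n$ has at least $N$ zeros along a subsequence, then $\limsup\Pi_n(u_n)\geq N\pi/4$.

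On the other hand, for $\kappa>1$ Theorem \ref{thm:strong}(c) gives
\[
(1-\kappa^{-2})\,\Pi_n(u_n)\leq m(\e_n,0)-m(\kappa\e_n,0)=\pi\D\ln\kappa+o(1).
\]
Letting $n\to\infty$ and then $\kappa\downarrow1$ gives $\limsup\Pi_n(u_n)\leq\pi\D/2$. Hence $N\leq2\D$.
\end{proof}

\section{The Disc with Equivariant Boundary Data}\label{sec:disc}

We end with an example in which the defects can be located explicitly.

\begin{cor}\label{cor:disc}
Let $\Omega=\DD$ and let $g$ be a constant rotation of $e^{i\D\theta}$. As $\ell\to0$, the limiting defects of minimizers are the vertices of a regular $2\D$-gon inscribed in $\Gamma$. Moreover,
\[
m(\e,0)=\pi\D|\ln\e|+\D\,\cb-\pi\D\ln(2\D)+o(1).
\]
In particular, for $g=\tau$ there are exactly two defects, and they are antipodal.
\end{cor}

\begin{proof}
With $f$ the identity we have $U=V=0$, and \eqref{eq:Wb} becomes $W=-\pi\ln\prod_{j<l}|b_j-b_l|$. The product is the modulus of a Vandermonde determinant of order $2\D$. By Hadamard's inequality it is at most $(2\D)^\D$. Equality holds exactly when the rows are orthogonal, that is, when the $b_j$ are distinct and $(b_j/b_l)^{2\D}=1$ for all $j,l$. The result now follows from Theorems \ref{thm:strong} and \ref{thm:weak}.
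\end{proof}

Finally, let $g=\tau=ie^{i\theta}$, and let $u_\e$ be $i$ times the radial minimizer for $\Theta^\circ(\e)$. This map is strongly tangential and has one vortex, at the origin. By \eqref{eq:bbh} and Corollary \ref{cor:disc},
\[
E_{\e,0}(u_\e)-m(\e,0)\longrightarrow\pi\ln2 .
\]
So the constant in Theorem \ref{thm:gap} is attained, which completes the proof of that theorem.

\end{document}
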